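\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\WL}{\mathsf{WL}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Cthree}{\mathcal{C}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mset}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\tr}{tr}

\title{Quadratic forms and the iteration number\\
of the Weisfeiler-Leman algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $2$-dimensional Weisfeiler-Leman algorithm
needs fewer than $24n$ iterations on graphs with $n$ vertices.
This implies the $\bigO(n\log n)$ bound of Lichter, Ponomarenko, and
Schweitzer and recovers, with a larger constant, the recent linear bound of
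D\"oring and Neuen.

Both earlier proofs rest on the structure theory of semisimple algebras.
We replace this theory by a count of monomials.
A run of $4m$ iterations yields $m$ quadratic forms in $2n$ variables whose
$2^m$ subset products are linearly independent, and this forces $m<6n$.
\end{abstract}

\section{Introduction}

The $2$-dimensional Weisfeiler-Leman (WL) algorithm~\cite{WL68} is a basic
method for telling graphs apart. It maintains a coloring of the ordered pairs
of vertices. In one iteration, each pair $(u,v)$ records how many walks of
length two lead from $u$ to $v$ with each possible sequence of colors.
The algorithm stops once this splits no color class.
The number of iterations matters in logic, too, because it governs the
quantifier depth needed in $\Cthree$, first order logic with counting
quantifiers and three variables~\cite{CFI92}.

On a graph with $n$ vertices there are at most $n^2$ color classes, and hence
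fewer than $n^2$ iterations split one. Kiefer and Schweitzer~\cite{KS19}
lowered this bound to $\bigO(n^2/\log n)$. The main theorem of Lichter,
Ponomarenko, and Schweitzer~\cite{LPS19} is the bound $\bigO(n\log n)$.
Recently, D\"oring and Neuen~\cite{DN26} obtained $5(n-1)$, which is optimal
up to a constant factor by a construction of F\"urer~\cite{Fur01}.
In this paper we prove the theorem of~\cite{LPS19} by a new and elementary
argument, in the following stronger form.

\begin{theorem}\label{thm:main}
On every graph with $n$ vertices, the $2$-dimensional Weisfeiler-Leman
algorithm reaches a stable coloring in fewer than $24n$ iterations.
\end{theorem}

As in the earlier papers, there is a counterpart for the logic.

\begin{corollary}\label{cor:logic}
Two $n$-vertex graphs that agree on all $\Cthree$ sentences of quantifier
depth at most $48n+1$ agree on all $\Cthree$ sentences.
\end{corollary}

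Our contribution is the proof, since the constant in~\cite{DN26} is better
than ours. The proof of Theorem~\ref{thm:main} is self-contained and needs
only basic linear algebra and the moments of a Gaussian random variable.

\subsection{Our technique}

The matrices that are constant on the color classes after $t$ iterations form
a vector space $W_t$, and a product of two matrices from $W_t$ lies in
$W_{t+1}$. In every fourth iteration we pick a matrix $X_i$ that is orthogonal
to everything seen so far. The gaps make $X_i$ orthogonal also to all products
that use each earlier matrix, and each of their transposes, at most once.

We then pass from the matrix $X_i$, which has $n^2$ entries, to the quadratic
form $q_i=z^*X_iz$, which has only $2n$ real variables. For a Gaussian vector
$z$, the expectation of a product of such forms is a sum of products of
traces. This turns the orthogonality of matrices into an orthogonality of
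polynomials: if $R_i$ is spanned by the subset products of
$q_0,\dots,q_{i-1}$, then $q_iR_i$ is orthogonal to $R_i$. So the dimension of
$R_i$ doubles in each step, while the degree grows only by two. After linearly
many steps there are not enough monomials for this to continue.

\subsection{Related work}

Describing colorings by matrices goes back to Weisfeiler and
Leman~\cite{WL68}, see also Higman~\cite{Hig87}. The idea of using matrix
products and closure under transposition to bound the iteration number is due
to Lichter, Ponomarenko, and Schweitzer~\cite{LPS19}. They show that the
algebras generated by the colorings are semisimple, and they compare
Wedderburn decompositions to bound chains of such algebras by $2n$. An
auxiliary walk refinement links these chains to the algorithm at the cost of a
logarithmic factor. Grohe, Lichter, and Neuen~\cite{GLN25} carried this method
over to higher dimensions.

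The work closest to ours is that of D\"oring and Neuen~\cite{DN26}. They
isolated the problem about chains of matrix spaces that we treat in
Theorem~\ref{thm:chain}, and our reduction to it (Lemma~\ref{lem:reduction})
is the one they use. They solve the problem by induction on $n$. In a longest
chain they locate a proper $*$-subalgebra, bring it into block form, and
recurse on the blocks. They bound the rest of the chain with a theorem of Paz
on generating matrix algebras and with a finer estimate for the case of one
large block, and then solve the resulting recurrence. Our argument needs no
subalgebras, block decompositions, or bounds on the length of generating
products, and it has no induction on~$n$.

The tools we use instead are classical. Lemma~\ref{lem:wick} is a form of the
Isserlis-Wick formula~\cite{Iss18}, see~\cite{Ree62} for the complex case.
Bounding the size of a family by assigning linearly independent polynomials to
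its members is a standard method in combinatorics~\cite{BF92}. The choice of
the $X_i$ resembles that of a dissociated set of characters in harmonic
analysis.

\section{Preliminaries}

Let $V=[n]=\{1,\dots,n\}$ with $n\geq1$. A \emph{coloring} is a map $\chi$
from $V^2$ to a set of colors. Following~\cite{LPS19}, we require two
properties:
\begin{itemize}
\item $\chi$ \emph{separates loops}: the color $\chi(u,v)$ determines whether
$u=v$;
\item $\chi$ respects \emph{converse equivalence}: the color $\chi(u,v)$
determines $\chi(v,u)$.
\end{itemize}
The \emph{initial coloring} of a graph records whether $u$ and $v$ are equal,
adjacent, or neither, and it has both properties. We prove
Theorem~\ref{thm:main} for an arbitrary starting coloring. This covers
directed and colored graphs, where the initial color of $(u,v)$ records the
edges in both directions.

We write $I$ for the identity matrix, $A^\top$ for the transpose of $A$, and
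$\tr(A)$ for its trace. An empty product of matrices equals $I$. Multisets are
written as $\mset{\dots}$.

\section{The Weisfeiler-Leman Refinement}\label{sec:wl}

One iteration of the algorithm replaces $\chi$ by
\[
\chi_\WL(u,v):=\mset{(\chi(u,w),\chi(w,v))\mid w\in V}.
\]
Exactly one pair in this multiset begins with the color of a loop, and its
second entry is $\chi(u,v)$. Hence $\chi_\WL$ refines $\chi$, and in
particular it separates loops. Reversing every pair and replacing every color
by its converse turns $\chi_\WL(u,v)$ into $\chi_\WL(v,u)$. So $\chi_\WL$ is
again a coloring.

Set $\chi^0:=\chi$ and $\chi^{t+1}:=(\chi^t)_\WL$. The \emph{iteration number}
is the least $t$ for which $\chi^t$ and $\chi^{t+1}$ have the same color
classes. The classes of $\chi^{t+1}$ depend only on those of $\chi^t$, so from
then on they never change, and $\chi^t$ is called \emph{stable}.

The following fact is needed only for Corollary~\ref{cor:logic}. Two graphs
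are \emph{distinguished after $t$ iterations} if, starting from their initial
colorings, some color occurs a different number of times in the two graphs
after $t$ iterations. In that case a $\Cthree$ sentence of quantifier depth at
most $t+2$ distinguishes them. Conversely, graphs distinguished by a $\Cthree$
sentence are distinguished after some number of iterations
(see~\cite{CFI92} and~\cite[Section~2]{GLN25}).

\section{Iteration Number of the Weisfeiler-Leman Refinement}

We first recall the Gaussian moment formula. We then use it to bound chains of
matrix spaces, and finally apply this bound to the colorings $\chi^t$.

\subsection{Background on Gaussian Moments}

Let $z_1,\dots,z_n$ be independent complex random variables, each with density
$\pi^{-1}e^{-|\zeta|^2}$ at $\zeta\in\mathbb{C}$. Integration in polar
coordinates shows that $\E[\bar z_v^{\,r}z_v^{s}]$ equals $r!$ if $r=s$ and
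equals $0$ otherwise.

By a \emph{polynomial} we mean an element of
$\mathbb{C}[z_1,\dots,z_n,\bar z_1,\dots,\bar z_n]$, or equivalently a complex
polynomial in the $2n$ real coordinates of $\mathbb{C}^n$. A nonzero
polynomial is nonzero on some nonempty open set, so
$\langle f,g\rangle:=\E[f\bar g]$ is an inner product on polynomials. For a
real $n\times n$ matrix $A$ we define the form
\[
q(A):=\sum_{u,v\in[n]}A_{uv}\,\bar z_u z_v .
\]
It is nonzero if $A\neq0$, and its complex conjugate is $q(A^\top)$.

\begin{lemma}[Isserlis-Wick formula]\label{lem:wick}
For all real $n\times n$ matrices $A_1,\dots,A_k$,
\[
\E[q(A_1)\cdots q(A_k)]
=\sum_{\sigma}\ \prod_{(j_1\,\dots\,j_\ell)}\tr(A_{j_1}\cdots A_{j_\ell}),
\]
where $\sigma$ ranges over the permutations of $[k]$ and
$(j_1\,\dots\,j_\ell)$ over the cycles of $\sigma$, including its fixed
points.
\end{lemma}

\begin{proof}
Let $a,b\in[n]^k$. The expectation of $\prod_j\bar z_{a_j}z_{b_j}$ is $0$
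unless $b$ is a rearrangement of $a$. If it is one, the expectation is
$\prod_v r_v!$, where $r_v$ counts the occurrences of $v$ in $a$. In both
cases it equals the number of permutations $\sigma$ with $b_j=a_{\sigma(j)}$
for all $j$. Expanding the product therefore gives
\[
\E[q(A_1)\cdots q(A_k)]
=\sum_\sigma\sum_{a\in[n]^k}\prod_{j=1}^k (A_j)_{a_j,a_{\sigma(j)}} .
\]
The sum over $a$ factors over the cycles of $\sigma$ into the stated traces.
\end{proof}

\subsection{Chains of Matrix Spaces}

A \emph{multiplicative chain} is a sequence $W_0,W_1,\dots$ of vector spaces
of real $n\times n$ matrices such that every $W_t$ contains $I$, is closed
under transposition, and satisfies
\[
AB\in W_{t+1}\qquad\text{for all }A,B\in W_t .
\]
It follows that $W_t\subseteq W_{t+1}$, and that a product of at most eight
matrices from $W_t$ lies in $W_{t+3}$.

\begin{theorem}\label{thm:chain}
In every multiplicative chain there is a $t<24n$ with $W_t=W_{t+1}$.
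\end{theorem}

For the proof, set $m:=6n$ and suppose that $W_{4i}\subsetneq W_{4i+1}$ for
all $0\leq i<m$. For each such $i$, choose a nonzero matrix $X_i\in W_{4i+1}$
with
\begin{equation}\label{eq:orth}
\tr(X_iY)=0\qquad\text{for all }Y\in W_{4i}.
\end{equation}
This is possible because~\eqref{eq:orth} imposes $\dim W_{4i}$ homogeneous
linear equations on a space of larger dimension. We prove two lemmas about
these matrices. An \emph{$i$-word} is a product, in any order, of some of the
symbols $X_0,X_0^\top,\dots,X_{i-1},X_{i-1}^\top$, each used at most once.

\begin{lemma}\label{lem:words}
For $0\leq i\leq m$, every $i$-word lies in $W_{4i}$.
\end{lemma}

\begin{proof}
We use induction on $i$. The only $0$-word is $I$. Cutting an $(i+1)$-word at
the symbols $X_i$ and $X_i^\top$ writes it as a product of at most five
factors, each of which is $X_i$, $X_i^\top$, or an $i$-word. All of them lie
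in $W_{4i+1}$, so their product lies in $W_{4i+4}$.
\end{proof}

\begin{lemma}\label{lem:independent}
The $2^m$ polynomials $q_S:=\prod_{j\in S}q(X_j)$, for
$S\subseteq\{0,\dots,m-1\}$, are linearly independent.
\end{lemma}

\begin{proof}
Let $R_i$ be the complex span of the $q_S$ with $S\subseteq\{0,\dots,i-1\}$.
Then $R_0=\mathbb{C}$ and $R_{i+1}=R_i+q(X_i)R_i$ for $i<m$. We claim that the
two summands are orthogonal. For $S,T\subseteq\{0,\dots,i-1\}$, expand
\[
\langle q(X_i)\,q_S,\;q_T\rangle
=\E\Big[q(X_i)\prod_{j\in S}q(X_j)\prod_{j\in T}q(X_j^\top)\Big]
\]
by Lemma~\ref{lem:wick}. In every term, the cycle through $X_i$ contributes a
factor $\tr(X_iY)$ for some $i$-word $Y$. This factor is zero by
Lemma~\ref{lem:words} and~\eqref{eq:orth}, which proves the claim.

Multiplication by the nonzero polynomial $q(X_i)$ is injective. Hence
$\dim R_{i+1}=2\dim R_i$, and so $\dim R_m=2^m$.
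\end{proof}

It remains to count monomials.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Split $\{0,\dots,6n-1\}$ into two halves and consider the $\binom{3n}{n}^2$
sets $S$ with exactly $n$ elements in each half. For each of them, $q_S$ is
homogeneous of degree $2n$ in $z_1,\dots,z_n$ and homogeneous of degree $2n$
in $\bar z_1,\dots,\bar z_n$. The number of monomials with these degrees is
only
\[
\binom{3n-1}{n-1}^2=\frac19\binom{3n}{n}^2 .
\]
This contradicts Lemma~\ref{lem:independent}. Thus $W_{4i}=W_{4i+1}$ for some
$i<6n$.
\end{proof}

\subsection{Matrix Spaces and the Weisfeiler-Leman Refinement}

Given a coloring $\chi$, let $W_t$ be the space of all real $n\times n$
matrices $A$ for which $A_{uv}$ depends only on $\chi^t(u,v)$.

\begin{lemma}\label{lem:reduction}
The spaces $W_0,W_1,\dots$ form a multiplicative chain.
\end{lemma}

\begin{proof}
Since $\chi^t$ separates loops, $W_t$ contains $I$. Since $\chi^t$ respects
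converse equivalence, $W_t$ is closed under transposition. For $A,B\in W_t$,
the entry $(AB)_{uv}=\sum_w A_{uw}B_{wv}$ is determined by the multiset of the
pairs $(\chi^t(u,w),\chi^t(w,v))$, which is $\chi^{t+1}(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:chain} we have $W_t=W_{t+1}$
for some $t<24n$. The dimension of $W_t$ is the number of color classes of
$\chi^t$. So no class of $\chi^t$ is split by $\chi^{t+1}$, and $\chi^t$ is
stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
Let the graphs have disjoint vertex sets $V$ and $V'$. Running $t$ iterations
on each of them partitions $V^2\cup(V')^2$ by color. Take the real
$2n\times2n$ matrices that are constant on the classes of this partition and
zero outside $V^2\cup(V')^2$. The rules in Section~\ref{sec:wl} for reading
off the previous color and the converse color are the same in both graphs. So
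the proof of Lemma~\ref{lem:reduction} shows that these spaces of block
diagonal matrices form a multiplicative chain.

By Theorem~\ref{thm:chain}, for some $t<48n$ the partitions after $t$ and
$t+1$ iterations coincide, and then so do all later ones. Hence, if the graphs
are distinguished after any number of iterations, they are distinguished after
$t$ iterations. By the fact recalled in Section~\ref{sec:wl}, graphs that
differ on some $\Cthree$ sentence therefore differ on one of quantifier depth
at most $t+2\leq48n+1$.
\end{proof}

\section{Conclusion}

We derived a linear bound on the iteration number of the $2$-dimensional
Weisfeiler-Leman algorithm, and with it the $\bigO(n\log n)$ bound
of~\cite{LPS19}, from one orthogonality relation and a count of monomials.
Lemma~\ref{lem:reduction} remains true when each coloring is followed by any
coloring at least as fine as its WL refinement. So the same proof gives a
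linear bound for the walk refinement of~\cite{LPS19}.

Our constant arises from spending four iterations on each of $6n$ matrices. We
do not know whether an equally short argument reaches the bound $5(n-1)$
of~\cite{DN26}. It would also be interesting to see whether polynomials help
in fixed dimension $k\geq3$, where the iteration number is known to lie
between $\Omega(n^{k/2})$~\cite{GLNS23} and $\bigO(n^{k-1})$~\cite{DN26} in
the worst case.

\end{document}
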